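# Maximal correlation secrecy by one extremal argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and El Gamal proved that about $2\log(1/\rho)$ key bits make the maximal correlation between message and ciphertext at most $\rho$, whatever the message length. We give a one-page proof, with key length $2\log(1/\rho)+2$ and for any number of messages. We choose a cipher, together with partitions of its messages and ciphertexts, to maximize a determinant. Merging two blocks and splitting one then shows that this cipher works. The only tools are Cramer's rule, the Schur complement, and additivity of variance.

## 1. The theorem

Logarithms are to base 2. A *cipher* with $N$ messages and $d$ keys is a list of bijections $\pi_1,\dots,\pi_d:X\to Y$ between two sets of size $N$. The message $M\in X$ and the key $K\in\{1,\dots,d\}$ are independent and uniform. The ciphertext $C=\pi_K(M)$ is then uniform on $Y$. The *maximal correlation* is

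$$
\rho_{\mathrm m}(M;C)=\max\ \mathbb E\,[f(M)g(C)],
$$

where $f(M)$ and $g(C)$ range over real functions with mean $0$ and variance $1$. Call the cipher *$\rho$-secure* if $\rho_{\mathrm m}(M;C)\le\rho$. When $N=2^n$ and $d=2^s$, it has message length $n$ and key length $s$. Every cipher is $1$-secure, so we take $0<\rho<1$.

The main theorem of Li and El Gamal is the following.

**Theorem A** ([1, Theorem 4]). *There is a constant $\alpha>0$ such that a $\rho$-secure cipher with message length $n\ge2$ and key length $s\ge2$ exists whenever*

$$
s\ge\Big(2\log\frac1\rho\Big)\Big(1+\frac{\alpha}{\log n}\Big)+\alpha .
$$

We prove a stronger statement.

**Theorem B.** *For all integers $N\ge2$ and $d\ge1$, some cipher with $N$ messages and $d$ keys has $\rho_{\mathrm m}(M;C)<2/\sqrt d$.*

Taking $N=2^n$ and $d=2^s$ shows that $s\ge2\log(1/\rho)+2$ suffices. Thus Theorem A holds with $\alpha=2$, even without the factor $1+\alpha/\log n$.

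## 2. Previous proofs and what is new

Letting $n\to\infty$ in Theorem A gives arbitrarily large $d$-regular bipartite multigraphs with second singular value $O(\sqrt d)$. Producing such graphs is the difficulty, and the known routes to the theorem include the following.

**Random regular graphs.** The proof in [1] quotes Friedman's eigenvalue estimate [3] to handle keys shorter than about $\log n$. It then proves a composition lemma and cascades many short-key ciphers. The same paper observes, following Dodis and Smith [2], that Ramanujan graphs give key length $2\log(1/\rho)+2$ at the sizes where they are available.

**Interlacing polynomials.** Marcus, Spielman and Srivastava obtained bipartite Ramanujan graphs of all degrees [4], and then multigraphs of all sizes [5]. For $d\ge3$, the latter result gives Theorem B with the slightly better bound $2\sqrt{d-1}/d$. Both proofs use real-rootedness of expected characteristic polynomials, and [5] also uses finite free convolutions.

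**Signings by determinants.** In 2026, Jadbabaie, Saberi and Sra [6] proved without interlacing that a bipartite graph of maximum degree $d\ge3$ has an edge signing of norm less than $2\sqrt{d-1}$. Their algorithm inserts and deletes vertices while tracking a determinant. Xu [7] derandomized it. Beiruty [8, Corollary 3] replaced the algorithm by a maximal partial signing. This gives the simplest previous route to Theorem A that I know:

1. Prove the signing theorem by an extremal determinant argument.
2. Turn a signing into a 2-lift and determine its spectrum, as in Bilu and Linial [9].
3. Iterate the lifts, starting from $K_{d,d}$.
4. Decompose the resulting graph into perfect matchings, and identify its normalized second singular value with the maximal correlation.

**What is new.** The contribution is the proof of Theorem B. A single extremal argument, applied to the cipher itself, replaces all four stages. There are no signings, lifts, induction on the size, or edge colourings. The argument also covers every $N$, whereas 2-lifts only double the size. I know of no earlier elementary proof of Theorem B for all $N$ and $d$.

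The determinant score, with its use of Cramer's rule and Schur complements, comes from [6]. Taking a maximizer comes from [8], and random swaps in matchings appear in [5]. The new idea is to maximize over *partitions*, merging and splitting blocks instead of deleting and inserting vertices. A function constant on a block cannot detect swaps inside that block. Such swaps therefore supply fresh randomness, while every key remains a bijection throughout.

I do not recover the refinement from $d$ to $d-1$, which Theorem A does not need. This also spares us the connectivity constraint and separate last step of [8]. Like Theorem A, the result concerns existence only.

## 3. Proof of Theorem B

We use two textbook facts about a positive definite matrix $Q$. The empty matrix counts as positive definite, with determinant $1$.

- **Cramer's rule.** Deleting row $i$ and column $i$ multiplies the determinant by $(Q^{-1})_{ii}$.
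- **Schur complement.** The matrix $\begin{pmatrix}Q&a\\a^{\mathsf T}&c\end{pmatrix}$ has determinant $(c-a^{\mathsf T}Q^{-1}a)\det Q$, and it is positive definite if this number is positive.

Take $X$ and $Y$ disjoint and call them the two *sides*. We work in $\mathbb R^{X\cup Y}$, with its standard inner product and basis $(e_x)$. Each $\pi_k$ is a perfect matching between the sides. Let $P_k$ be the symmetric permutation matrix that exchanges every point with its partner in this matching, and put

$$
L=2I-\frac1{\sqrt d}\sum_{k=1}^dP_k .
$$

If $f(M)$ and $g(C)$ have mean $0$ and variance $1$, then the vector $h=(f,g)$ sums to zero on each side, and

$$
\langle h,Lh\rangle=2N\Big(2-\sqrt d\;\mathbb E\,[f(M)g(C)]\Big).
$$

So it suffices to make $L$ positive definite on the vectors that sum to zero on each side.

### The extremal choice

A *state* is a cipher together with a partition of $X$ and a partition of $Y$ into blocks. Let $V$ be the space of vectors that are constant on each block and sum to zero on each side. Its dimension is the number of blocks minus $2$. Let $\Pi$ be the orthogonal projection onto $V$, and let

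$$
Q=\Pi L|_V:V\to V .
$$

Call the state *good* if $Q$ is positive definite. Good states exist, since taking $X$ and $Y$ as the only blocks gives $V=\{0\}$.

**Among the finitely many good states, choose one with the largest $\det Q$ and, subject to that, the most blocks.**

We show that all its blocks are singletons, which proves the theorem. For this state, define a quadratic form on $\mathbb R^{X\cup Y}$ by

$$
\varphi(a)=\langle\Pi a,\;Q^{-1}\Pi a\rangle .
$$

### Merging two blocks

We claim that

$$
\varphi(e_x-e_y)\le2\qquad\text{whenever $x$ and $y$ lie on the same side.}\tag{1}
$$

Put $z=\Pi(e_x-e_y)$, so that $\|z\|^2\le2$. We may assume $z\ne0$, in which case $x$ and $y$ lie in different blocks. Merging these blocks replaces $V$ by

$$
\{h\in V:h(x)=h(y)\}=V\cap z^\perp .
$$

The new state is good, because positive definiteness passes to subspaces. By Cramer's rule, in an orthonormal basis of $V$ containing $z/\|z\|$, the merge multiplies the determinant by $\langle z,Q^{-1}z\rangle/\|z\|^2$. Maximality makes this factor at most $1$, which proves (1).

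### Splitting a block

Suppose that some block $S$ has size $r\ge2$. For $x\in S$, put

$$
w_x=e_x-\frac1r\mathbf 1_S .
$$

These vectors are orthogonal to $V$ and satisfy $\sum_{x\in S}w_x=0$ and $\|w_x\|^2=1-1/r$. Fix $v\in S$ and form a random new state by making two changes.

- Split $S$ into $\{v\}$ and $S\setminus\{v\}$. This replaces $V$ by $V\oplus\mathbb Rw_v$.
- Independently for each key $k$, choose $x_k\in S$ uniformly and swap the partners of $v$ and $x_k$ in the $k$th matching. This replaces $P_k$ by $T_kP_kT_k$, where $T_k$ transposes the coordinates $v$ and $x_k$ (and $T_k=I$ if $x_k=v$).

Vectors in $V$ are constant on $S$, so $T_k\Pi=\Pi=\Pi T_k$. Also $T_kw_v=w_{x_k}$. Hence, in an orthonormal basis of $V$ followed by $w_v/\|w_v\|$, the new state has matrix

$$
Q'=\begin{pmatrix}Q&-\Pi b\\-(\Pi b)^{\mathsf T}&2\end{pmatrix},
\qquad
b=\frac1{\sqrt{d(1-1/r)}}\sum_{k=1}^dP_kw_{x_k}.
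$$

The corner entry is $2$ because $w_v$ is supported on one side and every matching moves it to the other. By the Schur complement formula,

$$
\det Q'=(2-\varphi(b))\det Q.\tag{2}
$$

The vectors $P_kw_{x_k}$ are independent and have mean zero. A variance is half the mean squared difference of two independent copies, and the same identity holds for any quadratic form. Therefore

$$
\mathbb E\,\varphi(P_kw_{x_k})
=\frac1{2r^2}\sum_{x,y\in S}\varphi(P_ke_x-P_ke_y)
\le\frac{2r(r-1)}{2r^2}=1-\frac1r .
$$

The inequality is (1), applied to the partners of $x$ and $y$ for each of the $r(r-1)$ pairs with $x\ne y$. Adding these $d$ variances gives $\mathbb E\,\varphi(b)\le1$.

Some outcome therefore has $\varphi(b)\le1$. By (2) and the Schur criterion, it is a good state with $\det Q'\ge\det Q$ and one more block. This contradicts our choice. Hence every block is a singleton, and Theorems B and A follow. ∎

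## 4. The two companion bounds

Li and El Gamal combine Theorem A with a bound on the eavesdropper's advantage and a lower bound on the key length. For completeness, we prove both from the definition of $\rho_{\mathrm m}$, so that all three results summarized in [1, Figure 1] are covered.

In this section, encryption may be randomized and the ciphertext set may have any size, provided that the key and ciphertext determine the message. All expectations refer to uniform $M$. By definition, a $\rho$-secure cipher satisfies

$$
|\operatorname{Cov}(F,G)|\le\rho\sqrt{\operatorname{Var}F\,\operatorname{Var}G}\le\rho\sqrt{\mathbb EF^2\;\mathbb EG^2}\tag{3}
$$

for every function $F$ of $M$ and every function $G$ of $C$.

**Proposition C** ([1, Theorem 1]). *Use a $\rho$-secure cipher on $n$-bit messages with a distribution $p$ satisfying $\sum_mp(m)^2\le2^{-t}$. Write $\mathbb P_p$ for the resulting probability. For all functions $f$ and $g$,*

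$$
\mathbb P_p\{f(M)=g(C)\}-\max_i\mathbb P_p\{f(M)=i\}\le2^{(n-t)/2}\rho .
$$

*If $f$ takes values in $\{0,1\}$, the right side may be halved.*

*Proof.* Put $R=2^np(M)$ and $\beta=\max_i\mathbb P_p\{f(M)=i\}$. Then $\mathbb ER^2\le2^{n-t}$, and $\mathbb P_p(A)=\mathbb E[R\mathbf 1_A]$ for every event $A$ determined by $(M,C)$.

Let $F_i=R\,\mathbf 1\{f(M)=i\}$ and $G_i=\mathbf 1\{g(C)=i\}$. We have $\mathbb EF_i\le\beta$, $\sum_iF_i^2=R^2$ and $\sum_iG_i=\sum_iG_i^2=1$. By (3) and Cauchy–Schwarz,

$$
\mathbb P_p\{f(M)=g(C)\}=\sum_i\mathbb E[F_iG_i]
\le\sum_i\mathbb EF_i\,\mathbb EG_i+\rho\sum_i\sqrt{\mathbb EF_i^2\;\mathbb EG_i^2}
\le\beta+\rho\sqrt{\mathbb ER^2}.
$$

If $f$ is binary, we may assume that $g$ is binary, since any other guess is wrong. Apply (3) to $F=F_0-F_1$ and $G=G_0-G_1$. Since $|\mathbb EF|=2\beta-1$ and $|G|=1$,

$$
2\,\mathbb P_p\{f(M)=g(C)\}-1=\mathbb E[FG]\le2\beta-1+\rho\sqrt{\mathbb ER^2}.\qquad∎
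$$

This is the familiar expander-mixing computation. It replaces the auxiliary random signs and the separate one-bit optimization in [1].

**Proposition D** ([1, Theorem 2]). *A $\rho$-secure cipher with message length $n$ and key length $s$ satisfies $2^{-s}\le\rho^2+2^{-n}$.*

*Proof* (the argument of [1], without its $\chi^2$ lemma). Let $F_m=\mathbf 1\{M=m\}$ and $G_m=\mathbb E[F_m\mid C]$. Since $\operatorname{Cov}(F_m,G_m)=\operatorname{Var}G_m$, inequality (3) gives $\operatorname{Var}G_m\le\rho^2\operatorname{Var}F_m\le\rho^22^{-n}$. Summing over $m$ gives

$$
\mathbb E\sum_mG_m^2\le\rho^2+2^{-n}.
$$

Each ciphertext has at most $2^s$ decryptions. Thus the $G_m$ sum to $1$ and at most $2^s$ of them are nonzero, so $\sum_mG_m^2\ge2^{-s}$. ∎
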